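\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ks}{\operatorname{ks}}

\title{Canonical models homeomorphic to smooth Fano and Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the smooth sextic double solid, which is Fano, and the smooth octic double solid, which is Calabi--Yau,
are homeomorphic to canonical models of threefolds of general type. We also find a Calabi--Yau threefold with
canonical singularities that is homeomorphic to a smooth Fano threefold. Thus any two of the three signs of the
canonical class occur on a common simply connected six-manifold with $b_2=1$, if one of the two varieties may have
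canonical singularities. The case of two smooth threefolds is not decided here.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the topology of some weighted complete intersections of dimension three.
Let $X_k$ be the double cover of $\C P^3$ branched along a smooth surface of degree $2k$, and let $W$ be a general
sextic in $\PP(1,1,1,2,3)$. If $h$ denotes the hyperplane class, their canonical classes are $(k-4)h$ and $-2h$.
So $X_3$ and $W$ are Fano, and $X_4$ is Calabi--Yau. We compare these manifolds with the singular threefolds
\begin{align}
Y_k&\colon\quad y^2+z^3=x_0^5x_1 \ , \quad w^2=u^3g-\ell_1\ell_2\cdots\ell_{2k} && \text{in } \PP(1,1,1,2,3,k)\ , \label{eq:Y}\\
Z&\colon\quad y^2=z^5+z^3q^2+q^3c\,\ell_1\ell_2 && \text{in } \PP(1,1,1,2,5)\ . \label{eq:Z}
\end{align}
Here $k\geq 3$, and the coordinates are $x_0,x_1,x_2,z,y$ and, in the first case, $w$. The $\ell_i$ are general
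linear forms in the $x_i$, and $q$ and $c$ are general quadratic forms in the $x_i$. The forms $u$ and $g$ are general
of weighted degrees $2$ and $2k-6$ in $x_0,x_1,x_2,z,y$.

\subsection{The sign of the canonical class}

By the theorems of Hirzebruch--Kodaira~\cite{HK}, Yau~\cite{Yau} and Brieskorn~\cite{Br1}, a K\"ahler manifold
homeomorphic to a projective space or to an odd-dimensional quadric is biholomorphic to it. In general, topology does
not even determine the sign of the canonical class. Catanese and LeBrun~\cite{CL} found a Fano manifold homeomorphic
to one with ample canonical bundle in every even dimension. The following questions are recorded as open by
Li~\cite[Section~1]{Li}.
\begin{enumerate}
\item Can a Fano manifold of odd dimension be homeomorphic to a canonically polarized manifold?
\item Can a Calabi--Yau manifold be homeomorphic to a canonically polarized manifold?
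\item Can a Calabi--Yau manifold be homeomorphic to a Fano manifold?
\end{enumerate}
For threefolds the last one goes back to Campana--Peternell~\cite{CP} and Nakamura~\cite{Na}; see also
Oguiso--Peternell~\cite{OP}.

The canonical model of a variety of general type has canonical singularities, and is usually not smooth. We show
that all three questions have positive answers once one of the two varieties is allowed such singularities.

\begin{thm}\label{t:Y}
For every $k\geq 3$ the threefold $Y_k$ has canonical Gorenstein singularities and ample canonical class $(k-2)h$,
and it is homeomorphic to $X_k$. In particular, the smooth Fano threefold $X_3$ and the smooth Calabi--Yau threefold
$X_4$ are homeomorphic to canonical models of threefolds of general type.
\end{thm}

\begin{thm}\label{t:Z}
The threefold $Z$ is simply connected, with canonical singularities and trivial canonical bundle. It is homeomorphic
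to the smooth Fano threefold $W$.
\end{thm}

The homeomorphisms preserve the complex orientations. A del Pezzo surface of degree one is homeomorphic to a smooth
surface with ample canonical bundle~\cite{CL}. Multiplying $X_3$ and $Y_3$ by powers of these two surfaces gives:

\begin{cor}\label{c:odd}
In every odd dimension $n\geq 3$ there is a Fano manifold that is homeomorphic to a projective variety with
canonical Gorenstein singularities and ample canonical bundle.
\end{cor}

These results fall short of answering the questions for two smooth varieties, which is how they are posed
in~\cite{Li}. They do show that a negative answer cannot come from an argument that applies to canonical
singularities, not even when $b_2=1$.

\subsection{Characteristic numbers}

Both $Y_k$ and $Z$ are singular along a curve of transversal type $E_8$, and at finitely many points of type $A_2$.
They are nevertheless topological manifolds, by the work of Cannon and Edwards on double suspensions. The two kinds
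of singularities serve different purposes. The curve raises the first Pontryagin class without changing the canonical
class, and the isolated points lower the third Betti number. The equations are chosen so that both corrections have
exactly the right size. The outcome is shown in Table~\ref{tab}, where $e$ is the Euler characteristic.

\begin{table}[ht!]\centering
\begin{tabular}{c|cc|cc|cc} \toprule
 & $X_3$ & $Y_3$ & $X_4$ & $Y_4$ & $W$ & $Z$ \\ \midrule
$K$ & $-h$ & $h$ & $0$ & $2h$ & $-2h$ & $0$ \\
$h^3$ & $2$ & $2$ & $2$ & $2$ & $1$ & $1$ \\
$p_1h$ & $-46$ & $-46$ & $-88$ & $-88$ & $-20$ & $-20$ \\
$e$ & $-100$ & $-100$ & $-296$ & $-296$ & $-38$ & $-38$ \\ \bottomrule
\end{tabular}
\medskip
\caption{Invariants of the three homeomorphic pairs.}\label{tab}
\end{table}

\subsection{Outline}
Section~\ref{s:top} contains the topology, ending with a numerical criterion for two threefolds to be homeomorphic.
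We apply it in Section~\ref{s:Y} to prove Theorem~\ref{t:Y}, and in Section~\ref{s:Z} to prove Theorem~\ref{t:Z}.
Section~\ref{s:smooth} explains why the construction does not produce smooth pairs, and Section~\ref{s:comp} relates it
to earlier work.

\section{Singular threefolds that are manifolds}\label{s:top}

We use four hypersurfaces in $\C^4$ as local models:
\begin{align*}
(A)\quad & y^2=z^3+qw \ , & (E)\quad & y^2=z^5+q^3 \ ,\\
(E')\quad & y^2+z^3=q^5w \ , & (E'')\quad & y^2=z^5+z^3q^2+q^3w \ .
\end{align*}
A point of a threefold has one of these types if its germ is analytically isomorphic to the germ of the model at the
origin. The model $(E)$ is the product of the $E_8$ surface singularity with the $w$-axis.

The singular set of $(E')$ and of $(E'')$ is also the $w$-axis. If $w$ is replaced by any unit, both equations define
singularities of type $(E)$. This is clear for $(E')$, and for $(E'')$ it follows from
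\begin{equation}\label{eq:cube}
z^5+z^3q^2+q^3w=z^5\Big(1-\frac{qz}{3w}-\frac{z^4}{27w^2}\Big)+w\Big(q+\frac{z^3}{3w}\Big)^3 \ .
\end{equation}
We call a holomorphic function $\varphi$ on $(E)$ {\it transverse} if its restriction to the $w$-axis has a simple
zero at the origin. Then $(y,z,q,\varphi)$ is a local automorphism of $(E)$, so we may assume $\varphi=w$.

\begin{lem}\label{l:local}
The four models are normal, have canonical Gorenstein singularities, and are integral homology manifolds.
\end{lem}
\begin{proof}
They are hypersurfaces smooth in codimension one, hence normal and Gorenstein. A Gorenstein singularity is canonical
if it is rational~\cite[Corollary~5.24]{KM}. The model $(E)$ is rational because $E_8$ is. For the others we use the
criterion of Flenner~\cite{Fl} and Watanabe~\cite{Wa}: a normal weighted homogeneous hypersurface, with positive weights
and with rational singularities away from the origin, has rational singularities if its degree is less than the sum of
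the weights. For $(A)$, $(E')$ and $(E'')$ we give $(y,z,q,w)$ the weights $(3,2,3,3)$, $(3,2,1,1)$ and $(5,2,2,4)$.
The degrees are $6$, $6$ and $10$, so the criterion applies.

The link of $(A)$ is a $5$-sphere by Brieskorn~\cite{Br2}. The link of $E_8$ is the Poincar\'e homology sphere, so $(E)$
is a homology manifold. It remains to find the local homology at the origin when $N$ is $(E')$ or $(E'')$. Since $N$ is an
open cone, this is the Borel--Moore homology of $N$.

The divisor $D=N\cap\{q=0\}$ is the product of a cuspidal curve and a line, and is homeomorphic to $\C^2$. On its
complement we can solve for $w$, so $N\setminus D\cong\C^*\times\C^2$. The Borel--Moore homology of $N\setminus D$ is $\Z$
in degrees $5$ and $6$, and zero otherwise. In degree $5$ it is generated by the cycle $\{q\in\R_{>0}\}$. At a general
point of $D$ the variety $N$ is smooth and $q$ is a submersion, so the boundary of this cycle is $\pm[D]$. By the long exact
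sequence, the Borel--Moore homology of $N$ is $\Z$ in degree $6$ and vanishes otherwise.
\end{proof}

We call a threefold $Y$ {\it admissible} if it satisfies the following conditions:
\begin{itemize}
\item $Y=(C\setminus 0)/\C^*$, where $C$ is a four-dimensional affine complete intersection that is weighted homogeneous
with positive weights, and $\C^*$ acts freely on $C\setminus 0$;
\item every singular point of $Y$ has type $(A)$, $(E)$, $(E')$ or $(E'')$.
\end{itemize}
Then $\OO_Y(1)$ is an ample line bundle. We denote its first Chern class by $h$. By adjunction $K_Y=\kappa h$, where
$\kappa$ is the sum of the degrees minus the sum of the weights. The smooth threefolds $X_k$ and $W$ are admissible.

\begin{prop}\label{p:manifold}
An admissible threefold $Y$ is a closed, oriented, simply connected topological manifold with torsion-free homology.
It has $H^2(Y;\Z)=\Z h$, $b_3(Y)=4-e(Y)$ and $w_2(Y)\equiv\kappa h \pmod 2$.
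\end{prop}
\begin{proof}
A triangulated homology manifold of dimension at least five is a topological manifold if the links of its vertices are
simply connected. This is Edwards' extension of the double suspension theorem; see~\cite{Ca,Ed,GS}. Now $Y$ can be
triangulated, and it is a homology manifold by Lemma~\ref{l:local}. The link of any point of a hypersurface in $\C^4$ is
simply connected, whether or not the singularity is isolated~\cite[Theorem~5.2]{Mi}. Hence $Y$ is a manifold. The complex
structure orients it.

By Hamm's theorem~\cite{Ha}, the link of an $n$-dimensional complete intersection singularity, isolated or not, is
$(n-2)$-connected. So the link of $C$ is $2$-connected. It is a principal circle bundle over $Y$ with Euler class $-h$.
Therefore $Y$ is simply connected, and $h\colon H_2(Y;\Z)\to\Z$ is an isomorphism. The other claims about homology follow from
Poincar\'e duality and the universal coefficient theorem.

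On the smooth locus $w_2$ is the reduction of the canonical class. The singular set has real codimension at least four, so
restriction to the smooth locus is injective on $H^2(Y;\Z/2)$.
\end{proof}

We call $S\in|\OO_Y(1)|$ a {\it good section} if it is smooth away from the singular set of $Y$, and meets that set only
in points of type $(E)$ at which its equation is transverse. These points are $E_8$ singularities of $S$. If there are $j$
of them, we set
$$
\tau(S)=K_S^2-8\chi(\OO_S)+8j \ .
$$
We write $p_1(Y)$ and $\ks(Y)$ for the first Pontryagin class and the Kirby--Siebenmann class of the topological manifold $Y$.

\begin{prop}\label{p:pont}
If $S$ is a good section of an admissible threefold $Y$, then
$$
p_1(Y)\,h=3\tau(S)+h^3 \ .
$$
If $j$ is even, then $\ks(Y)=0$.
\end{prop}
\begin{proof}
Remove open cone neighbourhoods of the singular points from $S$. This leaves a smooth four-manifold $S_0$ bounded by $j$
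Poincar\'e spheres. By Freedman~\cite{Fr} the Poincar\'e sphere bounds a compact contractible topological manifold $\Delta$.
Let $S'$ be the closed manifold obtained by gluing $j$ copies of $\Delta$ to $S_0$. There is a map $\gamma\colon S'\to S$ of
degree one whose fibers are points, except that over each singular point the fiber is a copy of $\Delta$.

The minimal resolution of $S$ is crepant, so its signature is $K_S^2-8\chi(\OO_S)$. It is the union of $S_0$ and $j$ negative
definite plumbings of rank eight. By additivity, $S'$ has signature $\tau(S)$. The Kirby--Siebenmann invariant is also
additive, and it vanishes on $S_0$. So it equals $j\cdot\ks(\Delta)\in\Z/2$ on $S'$, which is zero for even $j$.

Near each singular point of $S$, transversality identifies $Y$ with the product of $S$ and a disc. These product structures
extend over $S_0$ to a tubular neighbourhood. Thus $S$ has an open neighbourhood $U$ in $Y$ homeomorphic to the total space
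of $L=\OO_S(1)$. Let $U'$ be the total space of $\gamma^*L$. The induced map $U'\to U$ is proper and cell-like, and both
spaces are topological $6$-manifolds. By Siebenmann's theorem~\cite{Si}, such a map is a limit of homeomorphisms, and hence
homotopic to one.

It follows that the tangent microbundle of $Y$ pulls back to $TS'\oplus\gamma^*L$ on $S'$. The signature theorem, which holds
for topological manifolds, gives
$$
\langle p_1(Y),[S]\rangle=3\tau(S)+\langle h^2,[S]\rangle \ , \qquad \langle\ks(Y),[S]\rangle=\langle\ks(S'),[S']\rangle \ .
$$
This proves the Proposition, because $[S]$ is Poincar\'e dual to $h$ and so generates $H_4(Y;\Z)$.
\end{proof}

Jupp~\cite{Ju} proved that a closed, oriented, simply connected topological $6$-manifold with torsion-free homology is
determined up to orientation-preserving homeomorphism by $b_3$, the cubic form on $H^2$, and the classes $w_2$, $p_1$ and
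$\ks$; see also~\cite{OV}. With the two Propositions this gives our criterion.

\begin{cor}\label{c:crit}
Consider two admissible threefolds, each having a good section with an even number of singular points. If they have the same
values of $h^3$, $e$, $\tau$ and $\kappa \bmod 2$, then they are orientation-preservingly homeomorphic.
\end{cor}

\section{The double solids}\label{s:Y}

In this section we prove Theorem~\ref{t:Y}. Put $m=2k$. The first equation in~\eqref{eq:Y} defines a sextic
$$
V=\{y^2+z^3=x_0^5x_1\}\subset\PP(1,1,1,2,3) \ ,
$$
and $Y_k$ is the double cover of $V$ branched along the surface $B$ defined by
$$
f=u^3g-\ell_1\cdots\ell_m \ .
$$

If all the $x_i$ vanish at a non-zero point of the affine cone over $V$ or $Y_k$, then both $y$ and $z$ are non-zero there.
So $\C^*$ acts freely on both punctured cones. The hyperplane class $H$ of $V$ satisfies $H^3=1$ and $K_V=-2H$, and the
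Hilbert polynomial is
\begin{equation}\label{eq:hilb}
\chi(\OO_V(t))=\tfrac16\, t(t+1)(t+2)+t+1 \ .
\end{equation}
The system $|H|$ has a single base point $p$. There $V$ is smooth, with local coordinates given by the $x_i$. The system $|2H|$
has no base points. The singular set of $V$ is the line $\Lambda=\{x_0=y=z=0\}$. Its points have type $(E)$, except for the
point $o$ with $x_1=0$, which has type $(E')$.

The open set $\{x_0\neq0\}$ of $V$ is $\C^3$. Its complement is the bijective image of $\C P^2$ under
$[x_1:x_2:t]\mapsto[0:x_1:x_2:-t^2:t^3]$. Hence $e(V)=4$.

\begin{lem}\label{l:B}
The surface $B$ has exactly $m$ singular points of type $E_8$ and $m(m-1)$ of type $A_2$, and no others. The threefold $Y_k$
is admissible.
\end{lem}
\begin{proof}
The forms $u$ and $g$ have even degree, so they do not vanish at $p$. Thus $p\notin B$. Since $g$ may be rescaled, $B$ is a
general member of the pencil spanned by $u^3g$ and $\ell_1\cdots\ell_m$.

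The restriction of $\ell_1\cdots\ell_m$ to $\Lambda$ has $m$ simple zeros, none of them at $o$. The same is then true for $f$.
At these zeros $f$ is transverse, so $B$ has an $E_8$ singularity and the double cover has a point of type $(E)$. Over the
other points of $\Lambda$ the cover is unramified.

By Bertini's theorem $u$, $g$ and the $\ell_i$ define a simple normal crossing divisor on $V\setminus(\Lambda\cup\{p\})$, and
on this open set $B$ is smooth outside the base locus of the pencil. At a base point with $u\neq0$ we have $g=0$. There $dg$ is
independent of the differentials of those $\ell_i$ that vanish, so $df\neq0$. At a base point with $u=0$ we have
$df=-d(\ell_1\cdots\ell_m)$, which vanishes exactly when two of the $\ell_i$ do.

Each pair $i<j$ therefore gives $2H^3=2$ singular points $u=\ell_i=\ell_j=0$. At such a point $u,\ell_i,\ell_j$ are local
coordinates and the remaining factors are units. So $B$ has the local equation $u^3=\ell_i\ell_j$, of type $A_2$, and the double
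cover has a point of type $(A)$.
\end{proof}

The number of $A_2$ points is what makes the following identity hold.

\begin{lem}\label{l:euler}
The Euler characteristics of $Y_k$ and $X_k$ agree.
\end{lem}
\begin{proof}
Adjunction and~\eqref{eq:hilb} give
$$
K_B^2=m(m-2)^2 \ , \qquad \chi(\OO_B)=1-\chi(\OO_V(-m))=\tfrac16\, m(m-1)(m-2)+m \ .
$$
By Noether's formula, the minimal resolution of $B$ has Euler characteristic $m(m^2-2m+12)$. Contracting the exceptional curves
listed in Lemma~\ref{l:B}, we obtain
$$
e(B)=m(m^2-2m+12)-8m-2m(m-1)=m(m^2-4m+6) \ .
$$
This is the Euler characteristic of a smooth surface of degree $m$ in $\C P^3$. As $e(V)=e(\C P^3)=4$, both double covers have
Euler characteristic $8-m(m^2-4m+6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Y}]
By Lemmas~\ref{l:local} and~\ref{l:B}, the singularities of $Y_k$ are canonical and Gorenstein. Adjunction gives $\kappa=k-2>0$.
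This has the same parity as the value $k-4$ for $X_k$. Both threefolds have $h^3=2$, and their Euler characteristics agree by
Lemma~\ref{l:euler}. It remains to compare their sections.

A general $D\in|H|$ meets $\Lambda$ transversely in one point, which is not $o$ and does not lie on $B$. Away from this point $D$ is
smooth, and $D\cap B$ is a smooth curve, since $|H|$ has no base points on $B$. The preimage $S$ of $D$ in $Y_k$ is therefore a good
section with $j=2$. The surface $D$ has $K_D=-H$ and $\chi(\OO_D)=1$, so the formulas for double covers give
$$
K_S^2=2(k-1)^2 \ , \qquad \chi(\OO_S)=2+\tfrac12k(k-1) \ , \qquad \tau(S)=2-2k^2 \ .
$$
A general section $T$ of $X_k$ is a smooth double plane, with
$$
K_T^2=2(k-3)^2 \ , \qquad \chi(\OO_T)=2+\tfrac12k(k-3) \ , \qquad \tau(T)=2-2k^2 \ .
$$
Corollary~\ref{c:crit} now shows that $Y_k$ and $X_k$ are homeomorphic.
\end{proof}

\section{The Calabi--Yau threefold}\label{s:Z}

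In this section we prove Theorem~\ref{t:Z}. Write $r=c\,\ell_1\ell_2$. The plane quartic $G_0=\{r=0\}$ is the union of a conic and
two lines, and has five nodes. It meets the smooth conic $Q=\{q=0\}$ transversely in eight points.

Where $q\neq0$ we put $t=z/q$. Then~\eqref{eq:Z} becomes
\begin{equation}\label{eq:P}
y^2=q^5\Big(P(t)+\frac{r}{q^2}\Big) \ , \qquad P(t)=t^5+t^3 \ .
\end{equation}
Besides $t=0$, the polynomial $P$ has two non-degenerate critical points, with distinct non-zero critical values $v_+$ and $v_-$. The
function $r/q^2$ on $\C P^2\setminus Q$ has finitely many critical values. Since $c$ may be rescaled, $-v_+$ and $-v_-$ are not among
them. The quartics $G_\pm=\{r+v_\pm q^2=0\}$ are thus smooth away from $Q$. They meet $Q$ in the same eight points as $G_0$, and they are
smooth at those points too.

\begin{lem}\label{l:Z}
The threefold $Z$ is admissible. Its singular set consists of the conic $\Gamma=\{q=y=z=0\}$ and five points of type $(A)$.
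\end{lem}
\begin{proof}
There is one point $p\in Z$ at which all the $x_i$ vanish. There $y^2=z^5\neq0$, so $\C^*$ acts freely on the punctured cone. Moreover $Z$
is smooth at $p$, with local coordinates given by the $x_i$.

Every singular point has $y=0$. If it also has $q=0$, then it lies on $\Gamma$. The points of $\Gamma$ with $r\neq0$ have type $(E)$
by~\eqref{eq:cube}. At the eight remaining points $q$ and $r$ are local coordinates on the plane, so these have type $(E'')$.

By~\eqref{eq:P}, a singular point with $q\neq0$ arises from a critical point of $P$ and a critical point of $r/q^2$ with opposite critical
values. This forces $t=0$, and the point lies over a node of $G_0$. Such a point has type $(A)$.
\end{proof}

\begin{lem}\label{l:eulerZ}
The Euler characteristic of $Z$ is $-38$.
\end{lem}
\begin{proof}
Project $Z\setminus\{p\}$ to the plane with coordinates $x_i$. Each fiber is an affine curve $y^2=F(z)$. Its Euler characteristic is $2$
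minus the number of distinct roots of the quintic $F$. There is one root over $Q$, there are three over $G_0\setminus Q$, four over
$G_\pm\setminus Q$, and five elsewhere. We have
$$
e(Q)=2 \ , \quad e(\C P^2\setminus Q)=1 \ , \quad e(G_0\setminus Q)=6-5-8=-7 \ , \quad e(G_\pm\setminus Q)=-4-8=-12 \ .
$$
We count $p$, then the fibers over $Q$, then $-3$ for each fiber over $\C P^2\setminus Q$, and finally the corrections along the three
quartics:
$$
e(Z)=1+2-3+2\cdot(-7)-12-12=-38 \ . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
The threefold $Z$ has canonical singularities by Lemmas~\ref{l:local} and~\ref{l:Z}, and it is simply connected by
Proposition~\ref{p:manifold}. Its canonical bundle is trivial by adjunction. Both $Z$ and $W$ have $h^3=1$ and even $\kappa$. From
$$
c(W)=\frac{(1+h)^3(1+2h)(1+3h)}{1+6h}=1+2h+12h^2-38h^3
$$
and Lemma~\ref{l:eulerZ} we see that $e(W)=e(Z)$.

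A general $S\in|\OO_Z(1)|$ is smooth at $p$, misses the five isolated singular points, and meets $\Gamma$ transversely in two points of type
$(E)$. By Bertini's theorem it is a good section with $j=2$. It is a surface of degree $10$ in $\PP(1,1,2,5)$, so $K_S^2=1$ and
$\chi(\OO_S)=3$. Hence $\tau(S)=1-24+16=-7$. A general section of $W$ is a smooth del Pezzo surface of degree one, with $\tau=1-8=-7$.
Corollary~\ref{c:crit} completes the proof.
\end{proof}

\section{The smooth case}\label{s:smooth}

Neither of the usual ways of removing singularities preserves the homeomorphism types of $Y_k$ and $Z$. A projective resolution has $b_2>1$.
A smoothing inside the weighted projective space leaves $K_S^2$ and $\chi(\OO_S)$ unchanged, but replaces $j=2$ by $j=0$. By
Proposition~\ref{p:pont} it lowers $p_1h$ by $48$.

The same loss occurs if only the singular curve is smoothed, since isolated singular points do not contribute to the formula for $p_1$. So the
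curve of $E_8$ singularities is essential to our examples, and the construction gives neither smooth nor terminal ones.

\section{Comparison with other results}\label{s:comp}

\subsection{}
The examples of Catanese and LeBrun~\cite{CL} are smooth, and from complex dimension four on they are diffeomorphic. They are products of
surfaces, which accounts for their even dimension and their large second Betti number. Our three-dimensional examples are not products, and
have $b_2=1$.

\subsection{}
Oguiso and Peternell~\cite{OP} showed that a Calabi--Yau manifold of even dimension at least four with $b_2=1$ is not orientation-preservingly
homeomorphic to a Fano manifold. Li~\cite{Li} extended this to weak Fano manifolds and to arbitrary homeomorphisms. The obstruction is the
$\hat A$-genus, which vanishes in odd complex dimensions, where Theorem~\ref{t:Z} applies.

\subsection{}
That a singular normal variety can be a topological manifold was discovered by Brieskorn~\cite{Br2}. Barthel and Dimca~\cite{BD} used isolated
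singularities to remove the middle homology of projective hypersurfaces, and our points of type $(A)$ play the same role. Reading off the
Kirby--Siebenmann class from three-dimensional links, as in Proposition~\ref{p:pont}, is a standard idea in the theory of
triangulations; compare~\cite{GS}. Topological characterizations in the presence of klt singularities were taken up by Greb, Kebekus and
Peternell~\cite{GKP}, for ball quotients, quotients of Abelian varieties and projective spaces. Theorems~\ref{t:Y} and~\ref{t:Z} show that for
$X_3$, $X_4$ and $W$ the homeomorphism type does not determine even the Kodaira dimension in that class of varieties.

\end{document}
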